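\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Follow}{\textsc{FollowHint}}
\newcommand{\Shadow}{\textsc{Shadow}}

\title{The Quadratic Cost of Derandomization in Metrical Task Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ben-David, Borodin, Karp, Tardos and Wigderson turns an algorithm that is $\alpha$-competitive against adaptive online adversaries into a deterministic $\alpha^2$-competitive one. The loss is known to be necessary for abstract request-answer games. For metrical task systems, only constant-factor gaps appear to have been known. We show that the quadratic loss is necessary already for chasing sets in a uniform metric. More generally, for $\log\alpha\le\beta\le\alpha$ we construct a chasing problem whose competitive ratio is $\Theta(\alpha)$ against adaptive online adversaries, $\Theta(\beta)$ against oblivious adversaries, and $\Theta(\alpha\beta)$ for deterministic algorithms.

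We also close the gap in the theorem of Bartal, Charikar and Indyk on relaxed task systems. They showed that a deterministic ratio of $c$ for a task system gives a deterministic ratio of $O(c^2)$ for its relaxed version. We prove that $\Omega(c^2)$ can be necessary.

Our proofs of the adaptive upper bounds use the Poissonization of Coester, Huang and Mitzenmacher, which replaces a batch of requests by a random stream whose rates depend on the algorithm's state. We design requests that carry a \emph{hint}, namely a random seed that is promised to work. One hint suffices for a good deterministic algorithm. A batch containing all hints is useless to a deterministic algorithm, but Poissonization extracts a working hint from it.
\end{abstract}

\section{Introduction}

How much an online algorithm gains from randomization depends on what the adversary can see. Against an oblivious adversary the gain can be exponential, as it is for paging and $k$-server~\cite{FKL91,OAI26}. Against an adversary that sees the algorithm's answers and pays the optimum in hindsight, there is no gain at all~\cite{BBKTW94}. Between these lies the \emph{adaptive online} adversary, which sees the answers but must serve its own requests as it makes them. This is the natural model for the Harmonic algorithm~\cite{RS94,Hua26}, for coin-flipping algorithms in data management~\cite{Wes94,BFR95}, and for reductions whose random requests depend on the state of the algorithm~\cite{BRS21,CHM26}.

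Ben-David, Borodin, Karp, Tardos and Wigderson~\cite{BBKTW94} bounded the power of randomization in this model. If a problem has an $\alpha$-competitive algorithm against adaptive online adversaries and a $\beta$-competitive algorithm against oblivious adversaries, then it has a deterministic $\alpha\beta$-competitive algorithm. In particular, the deterministic ratio is at most $\alpha^2$. They showed that this is tight in general, using an abstract game in which one irrevocable answer decides the cost.

The theorem is mostly applied to metrical task systems~\cite{BLS92}, where every decision can be undone at a price. There the evidence has pointed towards a much smaller gap. The deterministic and adaptive online ratios coincide for $k$-server~\cite{RS94,CKZ26}, and agree up to a constant factor for chasing small sets~\cite{CT26}. For page migration they differ, but only by a constant~\cite{Wes94,CLRW97}. To our knowledge, no task system with a superconstant gap was known.

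A second quadratic loss appears in the work of Bartal, Charikar and Indyk~\cite{BCI01}. They \emph{relax} a task system by letting the algorithm serve a request from a distance, at a fraction of the cost of moving. This turns the one-server problem into page migration, and online Steiner forest into network leasing. From a deterministic $c$-competitive algorithm for the original system, they obtain a randomized $O(c)$-competitive algorithm for the relaxed one, but only an $O(c^2)$-competitive deterministic algorithm.

In this paper, we show that neither loss can be avoided. We work in the following setting.

\begin{definition}[Task Systems and Chasing Problems]
Let $(X,d)$ be a finite metric space with an initial state $x_0$. A task system is specified by a family of tasks $f\colon X\to[0,\infty]$. In round $t$, the algorithm is shown a task $f_t$ from the family, chooses $x_t\in X$, and pays $d(x_{t-1},x_t)+f_t(x_t)$.

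For a family $\cF$ of nonempty subsets of $X$, the \emph{$\cF$-chasing problem} has one task for each $F\in\cF$, equal to $0$ on $F$ and $\infty$ elsewhere.
\end{definition}

Chasing problems are also called metrical service systems~\cite{CL91}. We consider two ways of softening their constraints.

\paragraph{Relaxed chasing.} For an integer $D\ge1$, the \emph{$D$-relaxed} $\cF$-chasing problem has the tasks $f(x)=d(x,F)/D$ for $F\in\cF$. After multiplying all costs by $D$, this is the usual convention in which moving is $D$ times as expensive as serving.

\paragraph{Batched chasing.} In the \emph{batched} problem of Coester, Huang and Mitzenmacher~\cite{CHM26}, a task is a finite multiset $B$ of sets from $\cF$, and the algorithm pays a monotone norm of its distances to them. We use the normalized $\ell_p$-norms, so that
\[
f(x)=\Bigl(\frac1{|B|}\sum_{F\in B}d(x,F)^p\Bigr)^{1/p}.
\]

\paragraph{Adversary Models.} An oblivious adversary fixes all tasks in advance and pays the offline optimum. An adaptive online adversary chooses the task $f_t$ and its own state $y_t$ as functions of $x_1,\dots,x_{t-1}$, and pays for the trajectory $y_0=x_0,y_1,y_2,\dots$. Deterministic algorithms are always compared with the offline optimum.

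\subsection{Our Results and Techniques}

Our first result separates the three models, on the simplest possible metric. Logarithms are to base $2$.

\begin{theorem}[Deterministic versus Adaptive]\label{thm:main}
For all integers $q\ge2$ and $1\le b\le q$, there is a family $\cG$ of subsets of a finite uniform metric space for which $\cG$-chasing has
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item no deterministic algorithm with competitive ratio below $qb$;
\item a randomized $O(q)$-competitive algorithm against adaptive online adversaries;
\item a randomized $O(b+\log q)$-competitive algorithm against oblivious adversaries.
\end{enumerate}
\end{theorem}

Taking $b=q$ gives a quadratic gap. For $b\ge\log q$, the product theorem of~\cite{BBKTW94} shows that all three bounds are tight up to constant factors. Thus that theorem cannot be improved for task systems in this range of parameters.

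Our second result matches the $O(c^2)$ upper bound of~\cite{BCI01}.

\begin{theorem}[Relaxed Task Systems]\label{thm:relaxed}
For every integer $q\ge2$, there is a family $\cF$ of subsets of a finite uniform metric space with the following properties. The $\cF$-chasing problem has a deterministic $9q$-competitive algorithm. For every integer $D\ge q\log q$, the $D$-relaxed problem has no deterministic algorithm with competitive ratio below $(q^2-1)/2$.
\end{theorem}

The condition on $D$ is necessary up to the logarithm, since a $c$-competitive chasing algorithm is $2cD$-competitive for the relaxed problem as it stands.

The same family shows that the randomized reduction of~\cite{CHM26}, from batched chasing to chasing, has no deterministic counterpart for general set families.

\begin{theorem}[Batched Chasing]\label{thm:batched}
Let $\cF$ be the family of Theorem~\ref{thm:relaxed}, and let $1\le p\le q/\log q$. Batched $\cF$-chasing with normalized $\ell_p$-norms has a randomized $O(q)$-competitive algorithm against adaptive online adversaries, and no deterministic algorithm with competitive ratio below $q^2/2$.
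\end{theorem}

The gap therefore occurs for every finite $p$. It disappears at $p=\infty$, where it suffices to request the farthest set of each batch. (This is shown in~\cite{CHM26} for $k$-server, and their argument applies to any family.)

The main obstacle to a separation is that every state available to the algorithm is also available to the adversary. Suppose we add states that let a randomized algorithm dodge the requests for a while. The adversary can then occupy one of these states itself, and make the algorithm search for it. We need states that are useful when chosen at random, and still easy to find.

We achieve this with words over an alphabet of size $q$. The adversary spells out a word, and each state forbids one letter in the continuation. A deterministic algorithm is defeated at every letter, while a randomly chosen forbidden letter survives for about $q$ letters. An adversary that exploits its own forbidden letter is found after trying the $q$ possibilities.

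The second ingredient is a system of hints, which we combine with the Poissonization of~\cite{CHM26}. They serve a batch by feeding a base algorithm a stream of single requests. The arrival rates come from a dual representation of the batch cost at the base algorithm's current state. In their work the batch is given; we design batches that serve as a \emph{source of randomness}. We attach to each request a hint, which lists letters to forbid and comes with a promise that this list works. Given one hint, a deterministic algorithm is $O(q)$-competitive. Each offline state is compatible with all but an exponentially small fraction of the hints. So a batch containing all hints is almost free for the offline solution, and gives a deterministic algorithm no help. Poissonizing the batch, on the other hand, produces a random hint. All our upper bounds against adaptive adversaries are proved here in this way. For Theorem~\ref{thm:main}, we extend the reduction to allow an error proportional to the algorithm's own cost.

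\paragraph{Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:separation} presents the construction, the hints and the Poissonization, and proves parts (i) and (ii) of Theorem~\ref{thm:main}. Section~\ref{sec:soft} proves Theorems~\ref{thm:relaxed} and~\ref{thm:batched}. Section~\ref{sec:conclusion} lists open questions. Part (iii) of Theorem~\ref{thm:main} is proved in Appendix~\ref{app:oblivious}.

\subsection{Related Work}

\paragraph{Adaptive Adversaries.} The adversary models and the product theorem are from~\cite{BBKTW94}; see also~\cite{RS94}. Deng and Mahajan~\cite{DM97} showed a different cost of derandomization: it can destroy computability. For page migration, Westbrook~\cite{Wes94} gave a $3$-competitive algorithm against adaptive online adversaries, and Chrobak, Larmore, Reingold and Westbrook~\cite{CLRW97} proved a deterministic lower bound of $85/27$.

\paragraph{From Hard to Soft Constraints.} Passing each request to a base algorithm with probability about $1/D$ is a classical technique. It was used for page migration~\cite{Wes94}, file allocation~\cite{BFR95}, and general relaxed task systems~\cite{AAB04,BCI01}. Bubeck, Rabani and Sellke~\cite{BRS21} gave a randomized reduction from chasing well-behaved convex functions to $k$-server. The continuous-time reduction with dual rates is due to~\cite{CHM26}, and our Lemma~\ref{lem:poisson} follows their proof.

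\paragraph{Restricted Families of Tasks.} When all tasks are allowed, the deterministic ratio on $n$ points is $2n-1$~\cite{BLS92}. Task systems with a prescribed family of tasks were studied by Burley and Irani~\cite{BI97}, and more recently in~\cite{BR20,GSU26}. Our families are constructed for the purpose of the separation. They give no new lower bound for a particular problem such as $k$-server.

\paragraph{Separations and Advice.} Our results resemble the quadratic separation between deterministic and zero-error randomized query complexity~\cite{ABB17}, although the constructions are different. Hints are reminiscent of the cheat sheets of~\cite{ABK16}, and of the use of a good random string as advice~\cite{BKKK11}. Lemma~\ref{lem:list} is a sampling argument in the style of Newman~\cite{New91}.

\section{Preliminaries}\label{sec:prelim}

In a uniform metric, distinct points are at distance $1$. Hence $d(x,F)$ is $0$ if $x\in F$ and $1$ otherwise.

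We write $\cost$ and $\cost^*$ for the total costs of the algorithm and the adversary. An algorithm is $\alpha$-competitive if $\E[\cost]\le\alpha\,\E[\cost^*]+K$ for every adversary of the given type, where $K$ may depend on the task system but not on the adversary. As in~\cite{BBKTW94}, an adaptive adversary is deterministic and stops after a bounded number of rounds.

Our lower bounds consist of \emph{epochs} that can be started from any states of the two players. If each epoch costs the algorithm at least $L$ and an offline solution at most $L'$, then repeating epochs rules out every ratio below $L/L'$.

For words $u$ and $v$, we write $u\preceq v$ if $u$ is a \emph{prefix} of $v$, and then say that $v$ \emph{extends} $u$. Every word is a prefix of itself. Two words are \emph{comparable} if one extends the other. We write $w\sqsubseteq v$ if $w$ is a \emph{subsequence} of $v$, that is, if $w$ can be obtained from $v$ by deleting letters.

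We use the standard compensation formula for point processes. Suppose that arrivals of finitely many types $F$ occur at bounded rates $z_F(\tau)$, and that an arrival of type $F$ at time $\tau$ incurs a bounded charge $g_F(\tau)\ge0$. If rates and charges are determined by the history before $\tau$, then on any finite time interval
\begin{equation}\label{eq:compensation}
\E[\text{total charge}]=\E\int\sum_F z_F(\tau)\,g_F(\tau)\,\mathrm d\tau .
\end{equation}

\section{Separating the Adversary Models}\label{sec:separation}

Fix integers $q\ge2$ and $1\le b\le q$. Let $\Sigma=\{1,\dots,q\}$ and $N=qb$. A \emph{word} is a string over $\Sigma$ of length at most $N$, possibly empty.

\subsection{Warm-Up: Words and Forbidden Letters}

The metric space is the uniform metric on
\[
X=\{(u,a): u\text{ is a word},\ a\in\Sigma\}.
\]
We call $u$ the word of the state $(u,a)$, and $a$ its forbidden letter.

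\begin{definition}[The Family $\cG$]
The state $(u,a)$ \emph{accepts} a word $v$ if $v\preceq u$, or if $v=us$ for a string $s$ that does not contain $a$. Let $A_v$ be the set of states that accept $v$, and let $\cG=\{A_v: v\text{ is a word}\}$.
\end{definition}

Each $A_v$ is nonempty, since it contains $(v,1)$. A state that accepts a word also accepts all its prefixes. Moreover, every word accepted by $(u,a)$ is comparable with $u$.

The adversary can always escape from the algorithm's state by appending one letter.

\begin{lemma}\label{lem:escape}
For every state $x$ and every word $v$ of length less than $N$, there is a letter $\ell$ such that $x$ does not accept $v\ell$.
\end{lemma}
\begin{proof}
Let $x=(u,a)$. If $v$ is a proper prefix of $u$, choose $\ell$ different from the letter that follows $v$ in $u$. Then $v\ell$ is not comparable with $u$. Otherwise, choose $\ell=a$. Then $va$ is not a prefix of $u$. If $va=us$, then $s$ is therefore nonempty, and it ends with $a$.
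\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
An epoch starts with the empty word $v_0$. For $j=1,\dots,N$, use Lemma~\ref{lem:escape} to extend $v_{j-1}$ by one letter to a word $v_j$ that the algorithm's current state does not accept, and request $A_{v_j}$. The algorithm moves $N=qb$ times. The offline solution moves once, to $(v_N,1)$, which accepts every $v_j$.
\end{proof}

Our algorithms use the following states. For a word $v$ and a letter $a$, let
\[
\sigma(v,a)=(u,a),\quad\text{where $u$ is the prefix of $v$ that ends at the last occurrence of $a$.}
\]
If $a$ does not occur in $v$, then $u$ is empty. We say that a state $x$ \emph{dominates} a state $y$ if the word of $x$ is a prefix of the word of $y$, and $x$ accepts every word that $y$ accepts.

\begin{lemma}\label{lem:sigma}
Let $v$ be a word and $a$ a letter.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item The state $\sigma(v,a)$ accepts $v$. If it does not accept a word $v'$ comparable with $v$, then $v'=vs$ for a string $s$ containing $a$.
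\item If $y=(u,a)$ accepts $v$ and $u\preceq v$, then $\sigma(v,a)$ dominates $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sigma(v,a)=(u',a)$. Then $v=u's'$, where $s'$ does not contain $a$. So $\sigma(v,a)$ accepts $v$, its prefixes, and every word $vs$ in which $s$ does not contain $a$. This proves (a).

In (b), we have $v=us$ for a possibly empty string $s$ without $a$. Hence the last occurrence of $a$ in $v$, if there is one, lies within $u$. It follows that $u'\preceq u$ and $\sigma(v,a)=\sigma(u,a)$. By the argument for (a), this state accepts all prefixes of $u$ and all words $us''$ with $a$ not in $s''$. These are exactly the words accepted by $y$.
\end{proof}

\subsection{Hints}

Let $T=8q$. A \emph{hint} is a string $w\in\Sigma^T$. It is \emph{admissible} for a word $v$ if $w\not\sqsubseteq v$. Almost all hints are admissible.

\begin{lemma}\label{lem:rare}
For every word $v$, the fraction of hints $w$ with $w\sqsubseteq v$ is at most $\rho:=2^{-8q}$.
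\end{lemma}
\begin{proof}
The length of $v$ is at most $q^2$. So it has at most $\binom{q^2}{T}\le(eq^2/T)^T=(eq/8)^T$ subsequences of length $T$. Dividing by $q^T$ gives $(e/8)^T\le2^{-T}$.
\end{proof}

\begin{definition}[The Family $\cF$]
For a word $v$ and a hint $w$ admissible for $v$, let
\[
F_{v,w}=\{(u,a)\in A_v : w\not\sqsubseteq u\}.
\]
Let $\cF$ be the family of all these sets.
\end{definition}

The request $F_{v,w}$ is thus the request $A_v$, together with a promise that $w$ is not a subsequence of the offline word. We record two immediate properties.
\begin{enumerate}[label=(H\arabic*),itemsep=0em]
\item\label{H1} $\sigma(v,a)\in F_{v,w}$ for every letter $a$, because the word of $\sigma(v,a)$ is a prefix of $v$. In particular, $F_{v,w}$ is nonempty.
\item\label{H2} If $x$ dominates $y$, then every set of $\cF$ or $\cG$ that contains $y$ also contains $x$.
\end{enumerate}
If a set arises from several pairs $(v,w)$, we fix one of them as its name when it is given to an algorithm.

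\paragraph{The Algorithm.} The deterministic algorithm \Follow{} works in phases. It takes the hint $w$ from the first request of a phase and forms the list
\[
(a_1,\dots,a_{9q})=(w_1,\dots,w_T,1,2,\dots,q).
\]
It forbids these letters one after another, proceeding to the next whenever its current candidate state is excluded by a request. The pseudocode is given in Algorithm~\ref{alg:follow}. By~\ref{H1}, the while loop stops as soon as a new phase begins.

\begin{algorithm}[ht]
\caption{\Follow}\label{alg:follow}
\begin{algorithmic}[1]
\Statex To \emph{begin a phase} at $F_{v',w'}$: set $v\gets v'$, set $i\gets1$, and form $(a_1,\dots,a_{9q})$ from $w'$.
\For{each request $F_{v',w'}$}
  \If{this is the first request} begin a phase at $F_{v',w'}$
  \EndIf
  \While{$\sigma(v,a_i)\notin F_{v',w'}$} \Comment{The $i$th candidate is refuted}
    \If{$i=9q$} begin a phase at $F_{v',w'}$
    \Else
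      \If{$v\preceq v'$} $v\gets v'$
      \EndIf
      \State $i\gets i+1$
    \EndIf
  \EndWhile
  \State Move to $\sigma(v,a_i)$
\EndFor
\end{algorithmic}
\end{algorithm}

Intuitively, while the requests spell out the offline word, each refutation reveals the next letter of $w$ inside that word. The promise says that this cannot happen $T$ times. Once the requests have covered the whole offline word, it remains only to find the offline forbidden letter, and the last $q$ candidates try every possibility.

\begin{theorem}\label{thm:follow}
\Follow{} is a deterministic $9q$-competitive algorithm for $\cF$-chasing.
\end{theorem}
\begin{proof}
Call a phase \emph{complete} if all its $9q$ candidates are refuted. Its requests run from the one at which it begins to the one at which the next phase begins, inclusive.

\begin{claim}\label{claim:empty}
No state belongs to all requests of a complete phase.
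\end{claim}
\begin{proof}
Suppose that $y=(u,a)$ does. Let $w$ be the hint of the phase. Let $v_0$ be the initial value of the variable $v$, and let $v_i$ be its value after the $i$th refutation, for $i<9q$. The $i$th candidate is then $\sigma(v_{i-1},a_i)$. We have $v_0\preceq v_1\preceq\cdots$. Each $v_i$ is the word of a request of the phase, so it is accepted by $y$. Since $y\in F_{v_0,w}$, we also have $w\not\sqsubseteq u$.

We first show that $u\preceq v_T$. Otherwise $v_T\preceq u$, because these two words are comparable. Fix $i\le T$, and let $F_{v',w'}$ be the request that refutes the $i$th candidate. The word of this candidate is a prefix of $v_{i-1}$, and hence of $u$. As $y\in F_{v',w'}$, the hint $w'$ is not a subsequence of $u$, nor therefore of the candidate's word. So the candidate is refuted because it does not accept $v'$.

The word $v'$ is comparable with $u$, and $v_{i-1}\preceq u$, so $v'$ is comparable with $v_{i-1}$. By Lemma~\ref{lem:sigma}(a), $v'=v_{i-1}s_i$ for a string $s_i$ containing $a_i=w_i$. In particular, the algorithm sets $v_i=v'$. Since this holds for all $i\le T$, we obtain
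\[
w\sqsubseteq v_0s_1\cdots s_T=v_T\preceq u,
\]
which contradicts $w\not\sqsubseteq u$.

Thus $u\preceq v_i$ for all $i\ge T$. Candidate number $T+a$ is $\sigma(v_{T+a-1},a)$, and it dominates $y$ by Lemma~\ref{lem:sigma}(b). By~\ref{H2}, it belongs to every request of the phase. It is therefore never refuted, contradicting completeness.
\end{proof}

By Claim~\ref{claim:empty}, an offline solution moves at least once after serving the first request of a complete phase and no later than serving its last request. These time intervals are disjoint for different phases. So there are at most $\OPT$ complete phases, and at most one other phase. The algorithm moves at most once to each candidate, and hence pays at most $9q(\OPT+1)$.
\end{proof}

\subsection{The Poissonization}

We now supply \Follow{} with random hints. We state the reduction for an arbitrary finite metric and set family, in terms of the two properties that it needs from the arrival rates.

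\begin{definition}[Rate Rule]
Let $f\colon X\to\R_{\ge0}$ be a task and let $\delta\ge0$. A \emph{$\delta$-rate rule} for $f$ assigns to every state $x$ rates $z_F(x)\ge0$, for $F\in\cF$, such that
\begin{align}
\sum_F z_F(x)\,d(x,F)&\ge f(x),\label{eq:R1}\\
\sum_F z_F(x)\,d(y,F)&\le f(y)+\delta f(x)\qquad\text{for all }y\in X.\label{eq:R2}
\end{align}
\end{definition}

When $f$ is a norm of the distances to a batch, the norming functionals used in~\cite{CHM26} form a $0$-rate rule. The term $\delta f(x)$ is our addition. It lets us treat tasks that are only approximately of this form.

Given a chasing algorithm $\cA$ and a rate rule for each task, we define $\Shadow(\cA)$ as in Algorithm~\ref{alg:shadow}. The rates are constant between arrivals within a round, so the process can be simulated with exponential waiting times.

\begin{algorithm}[ht]
\caption{$\Shadow(\cA)$, following~\cite{CHM26}}\label{alg:shadow}
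\begin{algorithmic}[1]
\State Run $\cA$ from $x_0$, and let $S(\tau)$ be its state at time $\tau\ge0$
\For{rounds $t=1,2,\dots$}
  \State Receive $f_t$, and let $z$ be its rate rule
  \State During $(t-1,t]$, pass each $F\in\cF$ to $\cA$ at the arrivals of a clock of rate $z_F(S(\tau))$
  \State Choose $\tau_t\in(t-1,t]$ minimizing $f_t(S(\tau_t))$, and output $x_t=S(\tau_t)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:poisson}
Let $\cA$ be a deterministic $c$-competitive algorithm for $\cF$-chasing. If every task of a task system on $X$ has a $\delta$-rate rule with $\delta\le1/(4c)$, then $\Shadow(\cA)$ is $8c$-competitive for that system against adaptive online adversaries.
\end{lemma}
\begin{proof}
Fix an adversary. Let $M$ be the distance traveled by $\cA$, let $M^*$ be the offline optimum of the requests passed to $\cA$, and let
\[
J=\sum_t\int_{t-1}^t f_t(S(\tau))\,\mathrm d\tau .
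\]
The adversary has a bounded number of rounds and can use only finitely many tasks. So the rates are bounded and all expectations below are finite.

\begin{claim}\label{claim:online}
$\E[J]\le\E[M]$ and $\E[\cost]\le2\,\E[M]$.
\end{claim}
\begin{proof}
When $F$ arrives while $\cA$ is at $x$, it must move at least $d(x,F)$. The first inequality follows from~\eqref{eq:compensation} and~\eqref{eq:R1}. The outputs lie on the trajectory of $\cA$ in chronological order, so their total movement is at most $M$. By the choice of $\tau_t$, we have $\sum_tf_t(x_t)\le J$. Hence $\cost\le M+J$.
\end{proof}

\begin{claim}\label{claim:offline}
$\E[M^*]\le2\,\E[\cost^*]+2\delta\,\E[J]$.
\end{claim}
\begin{proof}
We serve the stream as follows. At time $t-1$, move to the adversary's state $y_t$. For each arrival $F$ in $(t-1,t]$, visit the nearest point of $F$ and return to $y_t$. The state $y_t$ is determined before the clocks of round $t$ start, so~\eqref{eq:compensation} applies. By~\eqref{eq:R2}, the expected cost of these visits is
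\[
2\,\E\int_{t-1}^t\sum_Fz_F(S(\tau))\,d(y_t,F)\,\mathrm d\tau
\le2\,\E[f_t(y_t)]+2\delta\,\E\int_{t-1}^tf_t(S(\tau))\,\mathrm d\tau .
\]
The remaining movement equals that of the adversary. Summing over $t$ proves the claim.
\end{proof}

Since $\cA$ is deterministic, $M\le cM^*+K$ holds for every outcome of the clocks. Claims~\ref{claim:online} and~\ref{claim:offline} give
\[
\E[M]\le2c\,\E[\cost^*]+2c\delta\,\E[M]+K\le2c\,\E[\cost^*]+\tfrac12\E[M]+K .
\]
Rearranging and using Claim~\ref{claim:online} once more, we obtain $\E[\cost]\le8c\,\E[\cost^*]+4K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first construct a rate rule for the task $f(x)=d(x,A_v)$. Let $W_v$ be the set of hints admissible for $v$. By Lemma~\ref{lem:rare}, $|W_v|\ge q^T/2$.
\begin{itemize}[itemsep=0em]
\item If $x\in A_v$, all rates are zero.
\item If $x\notin A_v$, each $w\in W_v$ contributes rate $1/|W_v|$ to the set $F_{v,w}$.
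\end{itemize}
In the first case $f(x)=0$, and both conditions hold. In the second case $f(x)=1$ and the total rate is $1$. Since $F_{v,w}\subseteq A_v$, the state $x$ lies in none of these sets, which gives~\eqref{eq:R1}.

For~\eqref{eq:R2}, consider a state $y=(u,a)$. If $y\notin A_v$, the left side is $1=f(y)$. If $y\in A_v$, the left side is the fraction of hints in $W_v$ that are subsequences of $u$. By Lemma~\ref{lem:rare}, this is at most $2\rho=2\rho f(x)$. We thus have a $2\rho$-rate rule, and $2\rho=2^{1-8q}\le1/(36q)$.

By Theorem~\ref{thm:follow} and Lemma~\ref{lem:poisson}, $\Shadow(\Follow)$ is $72q$-competitive for these tasks. To serve a request $A_v$ of the chasing problem, give it the task $f_t=d(\cdot,A_v)$, and move to a point $x_t'\in A_v$ nearest to its output $x_t$. With $x_0'=x_0$, the triangle inequality gives
\[
\sum_td(x'_{t-1},x'_t)\le\sum_td(x_{t-1},x_t)+2\sum_tf_t(x_t).
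\]
An adversary for $\cG$-chasing induces an adversary for these tasks with the same cost, since its states satisfy $f_t(y_t)=0$. The resulting algorithm is $144q$-competitive.
\end{proof}

It matters here that the rates depend on the state. A random hint excludes the adversary's state with a small probability that can be positive. Because the clocks are off while the algorithm is satisfied, these errors can be charged to the algorithm's own cost.

\section{Relaxed and Batched Problems}\label{sec:soft}

In this section we take $b=q$, so that $N=q^2$, and we use the family $\cF$. Both lower bounds follow the epoch of the warm-up, with each request $A_v$ replaced by many requests $F_{v,w}$. The algorithm still pays for every letter. The offline solution pays only for the few hints that turn out to be subsequences of the final word.

\subsection{Relaxed Task Systems}

Here the hints must be presented one at a time, and only $D$ of them are needed per letter. We first choose them.

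\begin{lemma}\label{lem:list}
For every integer $D\ge q\log q$, there are hints $w^{j,i}$, for $1\le j\le N$ and $1\le i\le D$, such that for every word $v$ of length $N$, fewer than $D$ pairs $(j,i)$ satisfy $w^{j,i}\sqsubseteq v$.
\end{lemma}
\begin{proof}
Choose the hints independently and uniformly. For a fixed $v$, Lemma~\ref{lem:rare} bounds the probability that at least $D$ of them are subsequences of $v$ by
\[
\binom{ND}{D}\rho^D\le\bigl(eq^2\,2^{-8q}\bigr)^D<2^{-qD}.
\]
There are $q^N=2^{q^2\log q}\le2^{qD}$ words of length $N$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
The upper bound for $\cF$-chasing is Theorem~\ref{thm:follow}. For the lower bound, fix a deterministic algorithm for the $D$-relaxed problem, and take the hints from Lemma~\ref{lem:list}.

An epoch starts with the empty word $v_0$ and has $N$ stages. At the start of stage $j$, use Lemma~\ref{lem:escape} to extend $v_{j-1}$ by one letter to a word $v_j$ that the algorithm's current state does not accept. Then, for $i=1,\dots,D$, request $F_{v_j,w^{j,i}}$ if $w^{j,i}$ is admissible for $v_j$, and skip it otherwise. Let $m_j\le D$ be the number of requests issued in stage $j$.

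If the algorithm moves during stage $j$, it pays at least $1$. If it does not, its state lies in none of the requested sets, and it pays $m_j/D$. In either case it pays at least $m_j/D$. Every skipped hint is a subsequence of $v_N$, so fewer than $D$ hints are skipped in the whole epoch. The algorithm therefore pays at least $\sum_jm_j/D>N-1$.

The offline solution moves to $(v_N,1)$ at the start of the epoch and stays there. This state accepts every $v_j$. It misses $F_{v_j,w^{j,i}}$ only if $w^{j,i}\sqsubseteq v_N$, which happens fewer than $D$ times. Each miss costs $1/D$, so the offline cost is at most $2$. The competitive ratio is at least $(N-1)/2=(q^2-1)/2$.
\end{proof}

\subsection{Batched Chasing}

\begin{proof}[Proof of Theorem~\ref{thm:batched}]
For the upper bound, we spell out the rates of~\cite{CHM26} for a uniform metric. Fix a batch $B$, and let $\varphi(x)$ be the fraction of its sets that do not contain $x$. The task is $f(x)=\varphi(x)^{1/p}$. If $\varphi(x)=0$, all rates are zero. Otherwise, each member of $B$ that does not contain $x$ contributes rate $\varphi(x)^{1/p-1}/|B|$ to its set.

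The left side of~\eqref{eq:R1} is then $\varphi(x)^{1/p}=f(x)$. For a state $y$, let $\psi$ be the fraction of sets in $B$ containing neither $x$ nor $y$. The left side of~\eqref{eq:R2} is zero if $\psi=0$. Otherwise, since $\psi\le\min\{\varphi(x),\varphi(y)\}$ and $p\ge1$, it is
\[
\varphi(x)^{1/p-1}\,\psi\le\psi^{1/p}\le f(y).
\]
This is a $0$-rate rule. By Theorem~\ref{thm:follow} and Lemma~\ref{lem:poisson}, $\Shadow(\Follow)$ is $72q$-competitive against adaptive online adversaries.

For the lower bound, an epoch again starts with the empty word $v_0$ and has $N$ rounds. In round $j$, extend $v_{j-1}$ by one letter to a word $v_j$ that the algorithm's current state does not accept. Present the batch containing $F_{v_j,w}$ for every hint $w$ admissible for $v_j$. The algorithm either moves or misses the entire batch, so it pays at least $1$ per round.

The offline solution moves to $(v_N,1)$. By Lemma~\ref{lem:rare}, this state misses at most a $2\rho$ fraction of each batch. Since $p\le q/\log q$, its service cost per round is at most
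\[
(2\rho)^{1/p}\le2^{-(8q-1)(\log q)/q}\le q^{-7}\le1/N.
\]
The epoch costs the algorithm at least $q^2$ and the offline solution at most $2$.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have shown that the quadratic losses in two classical derandomization theorems are inherent, even for task systems on uniform metrics. In both cases, our proof uses requests that carry a random seed. Poissonization can extract a working seed from a mixture of such requests, while an adversary can defeat every seed that a deterministic algorithm tries.

We have not determined the largest gap as a function of the number $n$ of states. With $b=q$, our space has at most $2q^{q^2+1}$ points. The deterministic ratio thus exceeds the adaptive online ratio by a factor of $\Omega(\sqrt{\log n/\log\log n})$. On uniform metrics this factor is always $O(\log n)$, by the product theorem and the oblivious algorithm of~\cite{BLS92}.

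It would also be interesting to know which structural properties of a set family rule out the gap. Our results show that a deterministic reduction with constant loss, for instance from file allocation to online Steiner tree on a given network~\cite{BFR95}, would have to use more than the competitive ratio of the underlying problem.

\appendix
\section{Oblivious Adversaries}\label{app:oblivious}

The algorithm in this appendix forbids random letters as long as the requests lie along one word. Afterwards it runs the marking strategy of~\cite{FKL91} on $q$ candidates.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Split the requests greedily into maximal runs whose sets have a common state, and call these runs phases. The algorithm can recognize the start of a phase online. An offline solution must move after serving the first request of a phase and no later than serving the first request of the next. So there are at most $\OPT+1$ phases.

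The \emph{first stage} of a phase is its longest initial segment in which the requested words are pairwise comparable. The rest of the phase is its \emph{second stage}. Since the adversary is oblivious, phases and stages do not depend on the algorithm's random choices.

\paragraph{First stage.} At the first request of the phase, and whenever its state does not accept the requested word, the algorithm moves to $\sigma(v,a)$. Here $v$ is the requested word and $a$ is a fresh, uniformly random letter.

Let $\bar v$ be the longest word requested in the stage. Call a move \emph{lucky} if $a$ is not among the next $\lfloor q/2\rfloor$ letters that follow the prefix $v$ in $\bar v$ (or among all remaining letters, if there are fewer). Conditioned on the past, each move is lucky with probability at least $1/2$.

By Lemma~\ref{lem:sigma}(a), the next move of the stage, if there is one, occurs at a word $vs\preceq\bar v$ with $a$ in $s$. So the words at which the algorithm moves get longer, and after a lucky move the length increases by more than $q/2$. Lengths are at most $qb$, so there are at most $2b+1$ lucky moves. The expected number of moves in the stage is therefore at most $4b+2$.

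\paragraph{Second stage.} If this stage is nonempty, its first word $v$ is incomparable with an earlier word of the phase. Let $y=(u,a)$ be a state in all sets of the phase. Every word accepted by $y$ is a prefix or an extension of $u$, and a prefix of $u$ is comparable with all such words. Hence $u\preceq v$. By Lemma~\ref{lem:sigma}(b), the state $\sigma(v,a)$ accepts every word of the phase.

Call one of the $q$ states $\sigma(v,1),\dots,\sigma(v,q)$ \emph{live} if it accepts all words of the phase so far. We have just seen that one of them is always live. At the start of the stage, and whenever its state ceases to be live, the algorithm moves to a uniformly random live state.

By induction, its state is uniformly distributed over the live states after each request. When their number drops from $m$ to $m'$, it moves with probability $(m-m')/m\le H_m-H_{m'}$, where $H_m$ is the $m$th harmonic number. The expected number of moves in the stage is thus at most $1+H_q$.

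\medskip
Summing over the phases, the expected cost is at most $(4b+3+H_q)(\OPT+1)$.
\end{proof}

\end{document}
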